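\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}

\title[A short proof of bounded twisting]{A short proof that locally helical surfaces have bounded twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman, Derby-Talbot and Sedgwick bounded the net twisting of a locally helical surface in a closed, oriented, triangulated 3-manifold. We give a short proof of their theorem that uses only the number of times the surface meets each edge. The proof makes the bound explicit, and shows how parallel helicoids must be counted.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Normal surfaces are assembled from triangles and quadrilaterals, and almost normal surfaces may also contain an octagon. In his work on topologically minimal surfaces \cite{Bac10}, Bachman found that this list of disks continues: a topologically minimal disk in a tetrahedron is a triangle or a {\it helicoid} \cite{Bac12}. A helicoid with $4(m+1)$ sides has {\it twisting} $m$ or $-m$, according to its handedness. The quadrilateral is the case $m=0$, and we call the other helicoids {\it twisted}. A surface is {\it locally helical} if it meets each tetrahedron in triangles and helicoids.

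Bachman, Derby-Talbot and Sedgwick \cite{BDS18} proved that the left- and right-handed twists of such a surface cancel, up to a bounded error. Their theorem involves two quantities. The {\it total absolute twisting} outside a set $\Delta$ of tetrahedra is the sum of the absolute values of the twisting of the helicoids found there. The {\it net twisting} in $\Delta$ is the sum, over $\sigma\in\Delta$, of the twisting of the helicoid in $\sigma$.

The second definition presumes that {\it each tetrahedron of $\Delta$ contains at most one twisted helicoid.} This convention is tacit in \cite{BDS18}, where the proof of Lemma 5.2 treats $H\cap\sigma$ as a single helicoid, and we adopt it whenever we speak of net twisting in $\Delta$. It cannot be dropped: Section \ref{s:parallel} shows that the theorem would then be false, whether parallel helicoids were counted once or with multiplicity. Triangles and quadrilaterals are unrestricted, and parallel twisted helicoids are allowed outside $\Delta$.

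Our purpose is to give a short proof of their theorem \cite[Theorem 1.3]{BDS18}, which we state with the explicit bound that the proof supplies.

\begin{thm}
\label{t:main}
Suppose a closed, oriented 3-manifold $M$ is triangulated with $N$ tetrahedra, and $\Delta$ is any set of them. If a locally helical surface $H\subset M$ has total absolute twisting at most $n$ outside $\Delta$, then its net twisting in $\Delta$ has absolute value at most $4^N(N+n)^2+n^2$.
\end{thm}

Taking $\Delta$ to be the whole triangulation gives the following.

\begin{cor}
The net twisting of a locally helical surface in $M$ has absolute value at most $4^NN^2$.
\end{cor}

Theorem \ref{t:main} is a special case of an inequality that holds for every locally helical surface, with no convention about parallel helicoids.

\begin{thm}
\label{t:weighted}
Let $M$ and $N$ be as above, and let $H\subset M$ be any locally helical surface. Suppose $H$ has $k_\sigma$ twisted helicoids in the tetrahedron $\sigma$, each with twisting $t_\sigma$. Then
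\[\Big|\sum_\sigma k_\sigma^2\,t_\sigma\Big|\le 4^N\Big(\sum_\sigma k_\sigma\Big)^2.\]
\end{thm}

The original proof sorts surfaces into consistency classes and intersects two surfaces of the same class. It shows, using minimal position and regular exchanges, that all crossings on a tetrahedron of $\Delta$ have one sign. It then counts these crossings, and follows an isotopy to cancel the crossings outside $\Delta$. We need none of these steps. We compare the edge weights of $H$ with a solution of a linear system, which need not come from a surface, and the comparison is made by multiplying out one product.

The idea of cancelling a skew pairing across faces is taken from \cite{BDS18}, and goes back to work of Hatcher \cite{Hat82} and of Jaco and Sedgwick \cite{JS03} on boundary slopes. The identity that expresses it here, Lemma \ref{l:symmetry}, is not new. It is the symplectic relation of Neumann and Zagier \cite{NZ85}; see \cite[Proposition 3.1]{Luo10} for closed triangulations and \cite[Appendix A]{DG13} for its form as a symmetric matrix. Determinant estimates like the one that gives our constant are familiar from Hass, Lagarias and Pippenger \cite{HLP99}. What we add is the observation that twisting can be read off from the Neumann--Zagier relation. Everything we use is proved below.

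In Section \ref{s:weights} we describe a helicoid by its {\it weights}. Section \ref{s:symmetry} proves the identity, and Section \ref{s:main} deduces both theorems. Section \ref{s:parallel}, which is not needed for the proof, contains the example promised above.

\section{The {\it weights} of a helicoid}
\label{s:weights}

The two lemmas of this section are standard facts about normal curves (compare \cite{Tho94}). We allow triangulations with self-identifications, and always view a tetrahedron as it is before its faces are glued.

An arc in a face is {\it normal} if it joins two different sides. The {\it weight} of a curve or surface on an edge is the number of points in which they meet. If disjoint normal arcs have weights $p,q,r$ on the sides of a face, then $(p+q-r)/2$ of them join the first two sides. Hence the weights determine a system of normal arcs up to normal isotopy.

By a {\it pair} we mean a pair of opposite edges of a tetrahedron. Every face has one side in each of the three pairs. The oriented faces of $[0123]$ are $[123]$, $[032]$, $[013]$ and $[021]$, and the boundary of each runs through the pairs in the same cyclic order,
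\[\{01,23\},\quad\{02,13\},\quad\{03,12\}.\]
If the pairs of an oriented tetrahedron $\sigma$ have been named $a,b,c$, we put $\epsilon_\sigma=1$ when $(a,b,c)$ follows this cyclic order, and $\epsilon_\sigma=-1$ otherwise.

\begin{dfn}
A {\it helicoid} with {\it axis} $a$ is a properly embedded disk in a tetrahedron, bounded by a loop of normal arcs, that has weight one on both edges of the pair $a$.
\end{dfn}

\begin{lem}
\label{l:weights}
Given a helicoid with axis $a$, the other two pairs can be named $b$ and $c$ so that, for some $m\ge0$, both edges of $b$ have weight $m$ and both edges of $c$ have weight $m+1$.
\end{lem}

\begin{proof}
Say $a=\{01,23\}$. In each face exactly one arc ends on $a$, so the weights of the other two sides differ by one. Thus the weights around the cycle of edges $02,21,13,30$, read from a suitable starting point, are $m,m+1,m,m+1$ or $m,m+1,m+2,m+1$. In the second case the six weights are those of $m$ quadrilaterals missing $a$, together with a triangle at each end of the edge of weight $m+2$. This is impossible, as the boundary of a helicoid is connected.
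\end{proof}

\begin{dfn}
\label{d:twisting}
With the pairs named as in Lemma \ref{l:weights}, the {\it twisting} of a helicoid in $\sigma$ is $\epsilon_\sigma m$.
\end{dfn}

This restates \cite[Definitions 3.2 and 3.3]{BDS18}. The helicoid has $4(m+1)$ sides, and its handedness records which way the arcs that leave the axis turn, that is, which pair is $c$. (Exchanging left and right throughout would affect none of our results.) The sign of the twisting of an octagon depends on which of its two axes is chosen. Our bounds hold for every choice.

\begin{lem}
\label{l:parallel}
Disjoint helicoids in a tetrahedron have the same weights.
\end{lem}

\begin{proof}
By Lemma \ref{l:weights} a helicoid has even weight on exactly one pair, so its boundary has two vertices on each side. The annulus between two disjoint such loops therefore contains no vertex. If a subarc of an edge in this annulus had both ends on one loop, an outermost such subarc would cut off a non-normal arc of that loop. So every subarc runs from one loop to the other.
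\end{proof}

Given a locally helical surface, let $k_\sigma$ be the number of its twisted helicoids in $\sigma$. By Lemma \ref{l:parallel} we may choose a common axis for them, and they then have a common twisting $t_\sigma$. We put $t_\sigma=0$ when $k_\sigma=0$.

\section{A {\it symmetry} of functions on the edges}
\label{s:symmetry}

Name the pairs of each tetrahedron $\sigma$ of $M$ as $a,b,c$, in any order. For a real function $u$ on the edges of $M$, let $u_a$ be the sum of its values on the two edges of $a$, and define $u_b$ and $u_c$ likewise. Put
\[x_\sigma(u)=u_c-u_b,\qquad y_\sigma(u)=\epsilon_\sigma(u_c-u_a).\]

\begin{lem}
\label{l:symmetry}
For any two real functions $u$ and $v$ on the edges of $M$,
\[\sum_\sigma x_\sigma(u)\,y_\sigma(v)=\sum_\sigma x_\sigma(v)\,y_\sigma(u).\]
\end{lem}

\begin{proof}
For an oriented face $\delta$ whose sides, in cyclic order, are $e_1,e_2,e_3$, let
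\[\omega(\delta)=\sum_{i \bmod 3}\big(u(e_{i+1})v(e_i)-u(e_i)v(e_{i+1})\big).\]
Reversing the orientation of $\delta$ changes the sign of $\omega(\delta)$. Multiplying out, we find that $x_\sigma(u)y_\sigma(v)-x_\sigma(v)y_\sigma(u)$ equals
\[\epsilon_\sigma\big[(u_bv_a-u_av_b)+(u_cv_b-u_bv_c)+(u_av_c-u_cv_a)\big].\]
Two edges from different pairs lie in exactly one face of $\sigma$, so this is the sum of $\omega(\delta)$ over the four oriented faces of $\bdy\sigma$. Now sum over $\sigma$. As $M$ is closed and oriented, each face occurs once with each orientation, and the total is zero.
\end{proof}

\section{Main Proof}
\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:weighted}]
Let $h(e)$ be the weight of $H$ on the edge $e$. We name the pairs of each tetrahedron $\sigma$ to suit $H$, and compute $x_\sigma(h)$ and $y_\sigma(h)$. A triangle adds one to each of $h_a,h_b,h_c$, so triangles may be ignored. By Lemma \ref{l:parallel} there are two cases.

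If $k_\sigma>0$, then $\sigma$ contains no quadrilateral, and we name the pairs as in Lemma \ref{l:weights}. Each helicoid adds $(2,\,2|t_\sigma|,\,2|t_\sigma|+2)$ to $(h_a,h_b,h_c)$, so $x_\sigma(h)=2k_\sigma$ and $y_\sigma(h)=2k_\sigma t_\sigma$. If $k_\sigma=0$, let $a$ be a pair missed by all the quadrilaterals in $\sigma$. Then $h_b=h_c$. In both cases,
\[x_\sigma(h)=2k_\sigma\qquad\text{and}\qquad k_\sigma\,y_\sigma(h)=2k_\sigma^2t_\sigma.\]

Consider the system of $N$ linear equations
\begin{equation}
\label{e:system}
x_\sigma(v)=k_\sigma\quad\text{for all }\sigma,
\end{equation}
in which the unknowns are the real numbers $v(e)$. It has a solution, namely $h/2$. For {\it any} solution $v$, Lemma \ref{l:symmetry} gives
\begin{equation}
\label{e:swap}
\sum_\sigma k_\sigma^2t_\sigma=\frac12\sum_\sigma x_\sigma(v)\,y_\sigma(h)=\frac12\sum_\sigma x_\sigma(h)\,y_\sigma(v)=\sum_\sigma k_\sigma\,y_\sigma(v).
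\end{equation}

It remains to choose a small solution. Let $K=\sum_\sigma k_\sigma$; we may assume $K>0$. Take a nonsingular square submatrix of maximal size $r\le N$ in the coefficient matrix of \eqref{e:system}. Set the other unknowns to zero and solve the $r$ chosen equations. The remaining equations then hold, because the system is consistent and has rank $r$. The coefficients are integers, and in each row their absolute values sum to at most $4$. So the submatrix has determinant at least $1$, and cofactors at most $4^{r-1}$, in absolute value. By Cramer's rule $|v(e)|\le4^{N-1}K$ for every edge $e$. Hence $|y_\sigma(v)|\le4^NK$, and \eqref{e:swap} has absolute value at most $4^NK^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $\sigma\in\Delta$ we have $k_\sigma\le1$, and so $k_\sigma^2t_\sigma=t_\sigma$. Outside $\Delta$ we have $\sum k_\sigma\le\sum k_\sigma|t_\sigma|\le n$, and so $\sum k_\sigma^2|t_\sigma|\le n^2$. In particular $H$ has at most $N+n$ twisted helicoids. By Theorem \ref{t:weighted},
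\[\Big|\sum_{\sigma\in\Delta}t_\sigma\Big|\le\Big|\sum_\sigma k_\sigma^2t_\sigma\Big|+n^2\le4^N(N+n)^2+n^2.\qedhere\]
\end{proof}

Cramer's rule serves only to make the constant explicit. For given $M$ and $n$ there are finitely many ways to name the pairs and to choose the numbers $k_\sigma$, so \eqref{e:swap} already shows that $\sum k_\sigma^2t_\sigma$ takes finitely many values.

\section{{\it Parallel} helicoids}
\label{s:parallel}

We end by showing that the convention of Section \ref{s:intro} is needed in Theorem \ref{t:main}. Triangulate $S^3$ as the boundary of the simplex $[01234]$, and let $\Delta$ consist of all five tetrahedra, so that we may take $n=0$. For $m\ge2$, place the following pieces in the oriented tetrahedra.

\begin{center}
\small
\begin{tabular}{c|l|l}
Tetrahedron & Helicoids & Triangles\\
\hline
$[0123]$ & one, axis $\{01,23\}$, twisting $2m$ & one at $1$\\
$[0134]$ & one, axis $\{01,34\}$, twisting $2m$ & one at $0$\\
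$[0142]$ & two, axis $\{01,24\}$, twisting $-m$ & none\\
$[0243]$ & one quadrilateral, missing $\{02,34\}$ & $2m$ at $0$, one at $4$\\
$[1234]$ & one quadrilateral, missing $\{14,23\}$ & $2m$ at $1$, one at $2$
\end{tabular}
\end{center}

Each edge receives the same weight from every tetrahedron that contains it:
\[\begin{array}{c|ccccc}
\text{edges} & 23,\,34 & 01,\,24 & 02,\,14 & 03,\,13 & 04,\,12\\
\hline
\text{weight} & 1 & 2 & 2m & 2m+1 & 2m+2
\end{array}\]
The pieces therefore match across faces and form a closed, locally helical surface. Its twisting sums to $2m$ if the two parallel helicoids are both counted, and to $3m$ if they are counted once. Neither sum is bounded as $m$ grows. The sum in Theorem \ref{t:weighted}, on the other hand, is $2m+2m-4m=0$.

\begin{thebibliography}{BDS18}

\bibitem[Bac10]{Bac10}
D.~Bachman, {\it Topological index theory for surfaces in 3-manifolds}, Geom. Topol. {\bf 14} (2010), 585--609.

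\bibitem[Bac12]{Bac12}
D.~Bachman, {\it Normalizing topologically minimal surfaces II: Disks}, arXiv:1210.4574.

\bibitem[BDS18]{BDS18}
D.~Bachman, R.~Derby-Talbot and E.~Sedgwick, {\it Locally helical surfaces have bounded twisting}, Pacific J. Math. {\bf 292} (2018), 257--272. Our references are to the version arXiv:1502.05646.

\bibitem[DG13]{DG13}
T.~Dimofte and S.~Garoufalidis, {\it The quantum content of the gluing equations}, Geom. Topol. {\bf 17} (2013), 1253--1315.

\bibitem[Hat82]{Hat82}
A.~Hatcher, {\it On the boundary curves of incompressible surfaces}, Pacific J. Math. {\bf 99} (1982), 373--377.

\bibitem[HLP99]{HLP99}
J.~Hass, J.~C.~Lagarias and N.~Pippenger, {\it The computational complexity of knot and link problems}, J. ACM {\bf 46} (1999), 185--211.

\bibitem[JS03]{JS03}
W.~Jaco and E.~Sedgwick, {\it Decision problems in the space of Dehn fillings}, Topology {\bf 42} (2003), 845--906.

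\bibitem[Luo10]{Luo10}
F.~Luo, {\it Triangulated 3-manifolds: from Haken's normal surfaces to Thurston's algebraic equation}, arXiv:1003.4413.

\bibitem[NZ85]{NZ85}
W.~D.~Neumann and D.~Zagier, {\it Volumes of hyperbolic three-manifolds}, Topology {\bf 24} (1985), 307--332.

\bibitem[Tho94]{Tho94}
A.~Thompson, {\it Thin position and the recognition problem for $S^3$}, Math. Res. Lett. {\bf 1} (1994), 613--630.

\end{thebibliography}

\end{document}
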